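\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\wid}{\widetilde}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\bf A short proof of the convergence of the PML method for thermoelastic wave scattering}
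\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the uniaxial perfectly matched layer (PML) for time-harmonic thermoelastic
obstacle scattering in three dimensions, and give a short proof of the exponential
convergence theorem of Yin, Wei and Zhang. The stretched coordinates are deformed into
linear ones with the same complex end points. For linear stretching, stability follows
from one energy identity, and analytic continuation carries the result back to the PML.
The proof uses only one of the five original parameter constraints and gives an error bound
without polynomial factors. We also show that the exponent must contain a wave number,
which is missing from the printed form of the theorem.
\end{abstract}

\section{Introduction}

Time-harmonic waves in a heat-conducting elastic solid obey Biot's system, which couples
the Navier equation for the displacement to a heat equation for the temperature. This paper
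deals with the scattering of such waves by a bounded obstacle in $\R^3$ on which both fields
vanish. The theory of the unbounded problem is classical \cite{Cak,Kup}.

To compute the solution, one encloses the obstacle in a box $B_1$ and surrounds the box by a
perfectly matched layer (PML). The method is due to B\'erenger \cite{Ber}. It amounts to a
complex stretching of the coordinates \cite{CW} that turns outgoing waves into decaying ones.
In the uniaxial version each Cartesian coordinate is stretched separately. The hard part of a
convergence proof is to control the truncated problem as the layer grows, because the
uniaxial PML operator is not coercive in the layer.

For the Helmholtz equation this control is usually obtained by reflection across the outer
boundary; see \cite{BP,KP} and the recent papers \cite{AGS,OL}. For elastic waves, spherical
layers were analysed in \cite{BPT}. Chen, Xiang and Zhang \cite{CXZ} treated uniaxial layers,
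with a mixed outer boundary condition designed to permit reflection. Yin, Wei and Zhang
studied uniaxial layers with the Dirichlet condition for thermoelasticity \cite{YWZ}, and later
spherical layers for poroelasticity \cite{YWZ2}. Under five constraints on the parameters,
and for large $\al_0d$, their main theorem \cite[Theorem 5.3]{YWZ} compares the scattering
solution $U$ with the PML solution $\wid U$:
\begin{equation}\label{old}
 \|\wid U-U\|_{H^1(\Om_1)}\le C\big[(1+\zeta\al_0)^2+\al_0^2\big]^{m/2}P(d)\,
 e^{-\La r_0\al_0d}\,\|\wid U\|_{H^{1/2}(\pa B_1)}.
\end{equation}
Here $\Om_1$ is the part of $B_1$ outside the obstacle, $d$ is the thickness of the layer,
$\al_0$ and $\zeta$ are the stretching parameters, $P$ grows polynomially,
$r_0\le\sqrt3/4$ is a geometric ratio, and $\La$ is the smallest real part of a wave number.
We have restored the factor $\La$ in \eqref{old}. It is present in the kernel estimate
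\cite[Lemma 3.3]{YWZ} from which the theorem is derived, but is omitted from
\cite[Lemma 5.1]{YWZ} onwards. Without it the estimate is false at low frequencies
(Proposition \ref{sharp} below).

The proof in \cite{YWZ}, the only one we know, passes through coercivity at an imaginary
frequency, analytic Fredholm theory, a Dirichlet problem in the layer, trace estimates for
stretched layer potentials and a comparison of Dirichlet-to-Neumann maps. It also relies on
polynomial growth in $d$ of the stability constant of the layer problem
\cite[Theorem 4.6]{YWZ}, which Fredholm theory alone does not provide.

Our aim is a shorter proof that needs none of these steps. It gives the stronger bound
\[
 \|\wid U-U\|_{H^1(\Om_1)}\le Ce^{-\La\al_0d}\|\wid U\|_{H^{1/2}(\pa B_1)},
\]
with $C$ independent of the layer, and keeps only the constraint $\zeta\ge\sqrt3$. There are
two observations. First, when the obstacle is removed, the reflection from the outer boundary
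depends only on the complex end points of the stretched coordinates, so these coordinates may
be replaced by linear ones. Second, for linear stretching all terms of the energy lie in one
half-plane, provided each component of the test function is rotated by a suitable phase. The
obstacle is then put back by a perturbation argument.

The first observation adapts the dilation analyticity argument of Aguilar, Balslev and Combes
\cite{AC,BC} to deformations that fix the faces of a box. For the one-dimensional Laplacian,
dependence on the end point alone is well known (see, e.g., \cite{RVZ}), and Halpern and Rauch
\cite{HR} use continuation from real stretchings for time-dependent PMLs on boxes. The second
observation is an instance of $T$-coercivity \cite{BCZ}; Halla \cite{Hal} uses multiplication
by a phase in this way for scalar radial scalings. The lower bound for the complex distance
and the cut-off argument are standard \cite{AGS,CXZ}. What we add is the componentwise phase
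for the coupled system and its combination with the deformation.

Section 2 fixes the model and the classical facts that we use. Section 3 introduces the PML
and its deformation. Section 4 treats the truncated problem without the obstacle. Section 5
proves the convergence theorem and then discusses the exponent.

\section{Thermoelastic scattering problem}

Let $B_1=\{x\in\R^3:|x_j|<l_j,\ j=1,2,3\}$. Let $\Om$ be a smooth domain with connected
exterior and $\ov\Om\subset B_1$, and put $\Om_1=B_1\setminus\ov\Om$. The constants
$\rho,\mu,\kappa,\gamma,\eta$ and the frequency $\om$ are positive, and $3\la+2\mu>0$, so that
$\la+\mu>0$. With $q=\ii\om/\kappa$, Biot's operator acts on the displacement $\bs u$ and
the temperature $p$ by
\[
 L\begin{pmatrix}\bs u\\ p\end{pmatrix}=
 \begin{pmatrix}\mu\Delta\bs u+(\la+\mu)\na\na\cdot\bs u+\rho\om^2\bs u-\gamma\na p\\
 \Delta p+qp+\ii\om\eta\na\cdot\bs u\end{pmatrix}.
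\]
We omit the number of components from the notation for function spaces. Given
$\mathbf Q\in L^2(\R^3\setminus\ov\Om)$ with support in a compact subset of $B_1$, the
scattering problem is
\begin{equation}\label{scat}
 LU=(\mathbf Q,0)\ \text{ in }\R^3\setminus\ov\Om,\qquad U=0\ \text{ on }\pa\Om,\qquad
 U\text{ radiating},
\end{equation}
where ``radiating'' refers to Kupradze's radiation conditions \cite{Kup}.

The wave numbers are $\la_3=\om\sqrt{\rho/\mu}$ and the numbers $\la_1,\la_2$ with
\[
 \la_1^2+\la_2^2=q+\frac{\rho\om^2+\ii\om\gamma\eta}{\la+2\mu},\qquad
 \la_1^2\la_2^2=\frac{q\rho\om^2}{\la+2\mu},
\]
which can be chosen with positive real and imaginary parts \cite{CD}. Put
$\La=\min_l\Rp\la_l$. We assume $\la_1\ne\la_2$, as the formula for the fundamental matrix
in \cite{YWZ} also requires; this excludes at most one frequency. We use two classical facts
about the unbounded problem \cite{Cak,Kup}, the same ones on which \cite[Section 2]{YWZ} rests.

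\begin{itemize}
\item[(S1)] $L$ has a fundamental matrix $\Phi$ whose entries are linear combinations of the
functions $\psi_l(x)=e^{\ii\la_l|x|}/|x|$, $l=1,2,3$, and their derivatives. If
$h\in H^{-1}(\R^3)$ is supported in $\ov B_1$, then $\Phi*h$ is the unique radiating solution
of $LV=h$ in $\R^3$, and it depends continuously on $h$ in $H^1_{\rm loc}$. Also
$\Phi*(LZ)=Z$ for every compactly supported $Z$.
\item[(S2)] Let $D$ be $\Om$ or $B_1$. Every element of $H^{1/2}(\pa D)$ is the trace of a
unique radiating solution of $LV=0$ in $\R^3\setminus\ov D$. On bounded sets, the $H^1$ norm
of $V$ is at most a constant times the $H^{1/2}$ norm of its trace.
\end{itemize}
In particular, \eqref{scat} has a unique solution.

The set $\cO=\{w\in\C^3:|\Ip w|<|\Rp w|\}$ is open and connected, contains
$\R^3\setminus\{0\}$, and is the set where $w\cdot w=\sum_jw_j^2$ has positive real part.
Replacing $|x|$ by the principal root $r(w)=\sqrt{w\cdot w}$ extends $\psi_l$ and $\Phi$
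holomorphically to $\cO$. Write $L=\sum_nA_n\pa^n$ with constant matrices $A_n$. By (S1) and
the identity theorem,
\begin{equation}\label{Phi}
 \sum_nA_n\,\pa^n\Phi=0,\qquad\sum_n(\pa^n\Phi)A_n=0\qquad\text{in }\cO.
\end{equation}

Throughout, $C$ denotes constants that depend only on $\om$, the material constants, $\Om$
and $B_1$. Constants $c,c'$ may also depend on the layer.

\section{The PML method and its deformation}

Let $B_2=\{x:|x_j|<l_j+d_j\}$, $\Om_2=B_2\setminus\ov\Om$ and $d=\min_jd_j$. The stretched
coordinates are
\[
 \wid x_j=x_j+(\zeta+\ii)\int_0^{x_j}\al_j(s)\,ds,\qquad j=1,2,3,
\]
where $\al_j\in C^2(\R)$ is even and vanishes on $[-l_j,l_j]$. We assume
\begin{equation}\label{hyp}
 \zeta\ge\sqrt3,\qquad0\le\al_j\le\al_0,\qquad
 \beta_j:=\int_0^{l_j+d_j}\al_j(s)\,ds\ge\tfrac34\al_0d_j .
\end{equation}
This covers the setting of \cite{YWZ}. The profile used there rises from $0$ to $\al_0$ on
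an interval of length at most $d/2$, on which its mean is $\al_0/2$; hence
$\beta_j\ge\al_0(d_j-d/4)$.

Let $\wid L$ be $L$ with $\pa_j$ replaced by $(d\wid x_j/dx_j)^{-1}\pa_j$. The truncated PML
problem is
\begin{equation}\label{pml}
 \wid U\in H^1_0(\Om_2),\qquad\wid L\wid U=(\mathbf Q,0)\ \text{ in }\Om_2.
\end{equation}
Multiplication by the Jacobian of the stretching gives the divergence form
\cite[(4.1)]{YWZ}.

We take $\Rp\wid x_j$ as a new real variable and call it $x_j$ again. This changes nothing
in $\ov B_1$. The box $B_2$ becomes $B=\{x:|x_j|<R_j\}$ with $R_j=l_j+d_j+\zeta\beta_j$, and
the stretching becomes
\[
 F_j(x_j)=x_j+\ii b_j(x_j),\qquad0\le b_j'\le\tau:=\frac{\al_0}{1+\zeta\al_0}<\frac1{\sqrt3},
\]
where $b_j\in C^3$ is odd, vanishes on $[-l_j,l_j]$, and $b_j(R_j)=\beta_j$. Since
$|\Ip(F(x)-F(y))|\le\tau|x-y|$, we have
\begin{equation}\label{inO}
 F(x)-y\in\cO\qquad\text{for }x\in\ov B,\ y\in B_1,\ x\ne y.
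\end{equation}

Let $\ell=(l_1^2+l_2^2+l_3^2)^{1/2}$, and assume from now on that
\begin{equation}\label{large}
 \al_0d\ge\max\{1,8\ell\}.
\end{equation}
With $R=\frac34(1+\zeta\al_0)d$ and $\tau_j=\beta_j/R_j$ we then have
\begin{equation}\label{geom}
 R_j>R\ge\al_0d,\qquad\tau R=\tfrac34\al_0d,\qquad\tfrac34\tau\le\tau_j\le\tau .
\end{equation}
Indeed, $\tau_j$ is the mean of $b_j'$, and
\[
 \frac1{\tau_j}=\zeta+\frac{l_j+d_j}{\beta_j}\le\zeta+\frac4{3\al_0}+\frac16\le\frac4{3\tau}.
\]

Put $\sigma_j=1+\ii\tau_j$. The linear stretching
$\sigma x=(\sigma_1x_1,\sigma_2x_2,\sigma_3x_3)$ has the same end points as $F$. We join the
two by the family
\begin{equation}\label{family}
 F^t_j(x_j)=\sigma_j\big(x_j+t_jg_j(x_j)\big),\qquad g_j(x_j)=b_j(x_j)-\tau_jx_j,\qquad t\in\C^3.
\end{equation}
The functions $g_j$ are real and vanish at $\pm R_j$. We have $F^0(x)=\sigma x$ and $F^{t^*}=F$
for $t^*_j=\ii/\sigma_j$. For $t$ on the segment $[0,t^*]$, $\Rp F^t(x)=x$ and $\Ip F^t_j$ is
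odd with slope in $[0,\tau]$. Define
\[
 s_j=\frac{dF^t_j}{dx_j},\qquad\varphi_j=\arg s_j,\qquad\wid\pa_j=s_j^{-1}\pa_j,\qquad
 J_t=s_1s_2s_3,\qquad L_t=\sum_nA_n\wid\pa^{\,n},
\]
so that $L_{t^*}=\wid L$. On the segment, $|s_j|\ge1$ and $0\le\varphi_j<\pi/6$. Fix a bounded
convex open neighbourhood $\cT\subset\C^3$ of the segment, so thin that
\begin{equation}\label{angles}
 |s_j|\ge\tfrac12,\qquad|\varphi_j|\le\tfrac\pi5,\qquad|\varphi_j-\varphi_k|\le\tfrac\pi5
 \qquad\text{on }\ov B\text{ for all }t\in\cT.
\end{equation}
The operator $L_t:H^1(B)\to H^{-1}(B)$ is holomorphic in $t\in\cT$.

For small \emph{real} $t$, the map $X_t(x)=(x_j+t_jg_j(x_j))_j$ is a diffeomorphism of $\ov B$
that preserves each face, and
\begin{equation}\label{real}
 F^t=F^0\circ X_t,\qquad L_t(Z\circ X_t)=(L_0Z)\circ X_t,\qquad J_t=J_0\det X_t'.
\end{equation}
We will combine this with the identity theorem: a holomorphic function on $\cT$ that is
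constant for small real $t$ is constant.

Decay is needed only for the linear stretching, on the shell
$S=\{x:8R/9\le|x|\le R\}\subset B$.

\begin{lemma}\label{decay}
For each multi-index $n$, all $x\in\R^3$ with $|x|\ge R/2$ and all $y\in\ov B_1$,
\begin{equation}\label{psi}
 |\pa^n\psi_l(\sigma x-y)|\le C_n|x|^{-1}\exp\big(-\tfrac34\tau|x|\Rp\la_l\big).
\end{equation}
Consequently $|\pa^n\Phi(\pm(\sigma x-y))|\le CR^{-1}e^{-\La\al_0d/2}$ for $x\in S$ and $|n|\le2$.
\end{lemma}

\begin{proof}
Let $w=\sigma x-y$ and $r=r(w)$. Since $|y|\le\ell\le|x|/4$, we have $|\Rp w|\ge\frac34|x|$,
$|\Ip w|\le|x|/\sqrt3$ and $|w|\le2|x|$. Thus $|r|^2\ge\Rp(w\cdot w)\ge|x|^2/5$. Each
derivative of $\psi_l$ is a linear combination of terms $w^mr^{-k}e^{\ii\la_lr}$ with $k>|m|$,
and so is $O(|x|^{-1}|e^{\ii\la_lr}|)$. Next,
$(\Rp r)^2=\frac12(|w\cdot w|+\Rp(w\cdot w))\le|\Rp w|^2$, and by \eqref{geom}
\[
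 \Rp r\,\Ip r=\Rp w\cdot\Ip w\ge\tau|x|\big(\tfrac34|x|-|y|\big)>0 .
\]
Dividing by $\Rp r\le|x|+|y|$ gives $\Ip r\ge\frac34\tau|x|-2\ell$. This proves \eqref{psi},
because $|e^{\ii\la_lr}|\le e^{-\Rp\la_l\Ip r}$. Finally, $\psi_l$ is even, and
$\frac34\tau|x|\ge\al_0d/2$ on $S$.
\end{proof}

\section{The PML equation in the truncated domain}

We begin with the energy identity. It gives ellipticity for every $t$ and stability for $t=0$.

\begin{lemma}\label{energy}
{\rm(i)} There is $M>0$ such that $M-L_t:H^1_0(D)\to H^{-1}(D)$ is invertible for all $t\in\cT$
and all open $D\subset B$. In particular, $L_t$ is Fredholm of index zero.

{\rm(ii)} $L_0:H^1_0(B)\to H^{-1}(B)$ is invertible and $\|L_0^{-1}\|\le C/\tau$.
\end{lemma}

\begin{proof}
Let $Z=(\bs u,p)\in H^1_0(D)$, $-L_tZ=(\bs f,f_0)$ and $\delta=\sum_j\wid\pa_ju_j$. We test with
\[
 v_j=e^{2\ii\varphi_j}\ov{u_j}.
\]
For constant $s_j$ this choice gives
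$\wid\pa_kv_j=e^{2\ii(\varphi_j-\varphi_k)}\ov{\wid\pa_ku_j}$, and in particular
$\sum_j\wid\pa_jv_j=\ov\delta$. Integration by parts therefore yields, with bilinear pairings,
\begin{align}
 \langle\bs f,\bs v\rangle&=\int_D\Big[\mu\sum_{j,k}e^{2\ii(\varphi_j-\varphi_k)}|\wid\pa_ku_j|^2
 +(\la+\mu)|\delta|^2\notag\\
 &\hspace{35mm}-\rho\om^2\sum_je^{2\ii\varphi_j}|u_j|^2-\gamma p\ov\delta\Big]dx+\mathcal R_1,\label{id1}\\
 \langle f_0,\ov p\rangle&=\int_D\Big[\sum_ke^{-2\ii\varphi_k}|\wid\pa_kp|^2-q|p|^2
 -\ii\om\eta\,\delta\ov p\Big]dx+\mathcal R_2.\label{id2}
\end{align}
The remainders collect the terms in which a derivative falls on a coefficient. They vanish
for $t=0$. In $L^2$ norms, and uniformly in $t\in\cT$,
\begin{equation}\label{rem}
 |\mathcal R_1|\le c'(\|\na\bs u\|+\|p\|)\|\bs u\|,\qquad|\mathcal R_2|\le c'\|\na p\|\|p\|.
\end{equation}

(i) Let $\Theta=\operatorname{diag}(e^{2\ii\varphi_1},e^{2\ii\varphi_2},e^{2\ii\varphi_3},1)$.
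By \eqref{angles}, each phase factor above has real part at least $\cos(2\pi/5)>0$. Adding
\eqref{id1} and \eqref{id2}, we get
\[
 \Rp\langle(M-L_t)Z,\Theta\ov Z\rangle\ge c\|\na Z\|^2+cM\|Z\|^2-c'\|Z\|_{H^1}\|Z\|,
\]
which is coercive for large $M$. Multiplication by $\Theta$ is an automorphism of $H^1_0(D)$,
so the Lax--Milgram lemma applies. The embedding $H^1_0(D)\subset H^{-1}(D)$ is compact, which
gives the Fredholm property.

(ii) Let $t=0$, $D=B$ and $\theta=\arctan\tau<\pi/6$. By \eqref{geom} and the concavity of
$\arctan$, we have $\frac34\theta\le\varphi_j\le\theta$. Add to \eqref{id1} the complex conjugate
of \eqref{id2} multiplied by $\gamma/(\ii\om\eta)$. The coupling terms cancel, and the sum is
\begin{align*}
 \Sigma={}&\mu\sum_{j,k}e^{2\ii(\varphi_j-\varphi_k)}\|\wid\pa_ku_j\|^2+(\la+\mu)\|\delta\|^2
 +\rho\om^2\sum_je^{\ii(2\varphi_j-\pi)}\|u_j\|^2\\
 &+\frac{\gamma}{\om\eta}\sum_ke^{\ii(2\varphi_k-\pi/2)}\|\wid\pa_kp\|^2
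 +\frac{\gamma}{\kappa\eta}\|p\|^2 .
\end{align*}
The argument of every coefficient lies in $[\frac32\theta-\pi,\frac12\theta]$. After
multiplication by $e^{-\ii\theta}$ it lies in $[\frac12\theta-\pi,-\frac12\theta]$. Hence
\[
 \sin(\theta/2)\,\|Z\|_{H^1(B)}^2\le-C\Ip(e^{-\ii\theta}\Sigma)
 \le C\|L_0Z\|_{H^{-1}(B)}\|Z\|_{H^1(B)}.
\]
Since $\sin(\theta/2)\ge\tau/4$ and $L_0$ has index zero, (ii) follows.
\end{proof}

We now carry invertibility along the deformation. We use the regularized determinant
\cite[Chapter 9]{Sim}: on the Schatten class $\mathfrak S_4$ of a Hilbert space,
$K\mapsto\det_4(I-K)$ is a holomorphic function that is invariant under similarity and
vanishes exactly when $1$ is an eigenvalue of $K$.

\begin{lemma}\label{inv}
$L_t:H^1_0(B)\to H^{-1}(B)$ is invertible for every $t\in\cT$.
\end{lemma}

\begin{proof}
Consider $K_t=M(M-L_t)^{-1}$ on $L^2(B)$. It factors through the embedding
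$H^1_0(B)\subset L^2(B)$, whose $n$th singular value is $O(n^{-1/3})$. Thus $K_t$ is a
holomorphic family in $\mathfrak S_4$. By \eqref{real}, $K_t$ is similar to $K_0$ for small
real $t$, so $\det_4(I-K_t)$ is constant on $\cT$. Now $K_tZ=Z$ if and only if
$Z\in H^1_0(B)$ and $L_tZ=0$. By Lemma \ref{energy}(ii) the constant is not zero. So every
$L_t$ is injective, and it has index zero.
\end{proof}

The same argument transfers estimates. Fix $\chi(x)=\chi_0(|x|/R)$, where $\chi_0$ is smooth,
equals $1$ on $[0,8/9]$ and vanishes on $[1,\infty)$. Then
\begin{equation}\label{comm}
 \|[L_0,\chi]Z\|_{L^2(B)}\le CR^{-1}\|Z\|_{H^1(S)}.
\end{equation}
Let $\cK=\{F^t(x):t\in[0,t^*],\ x\in\ov B,\ |x|\ge R/2\}$. For $w=F^t(x)\in\cK$ and
$y\in\ov B_1$ we have $|\Ip w|\le\tau|x|<\frac34|x|\le|x-y|$, so $\pm(w-y)\in\cO$.

\begin{lemma}\label{transfer}
Let $\cV$ be a $\C^4$-valued holomorphic function near $\cK$. For $t\in[0,t^*]$, let
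$H_t\in H^1(B)$ solve $L_tH_t=0$ in $B$ and $H_t=\cV\circ F^t$ on $\pa B$. Then
\[
 \|H_{t^*}\|_{H^1(B_1)}\le CR^{-1/2}e^{-\La\al_0d/2}\|H_0\|_{H^1(S)}.
\]
\end{lemma}

\begin{proof}
Shrink $\cT$ so that, for $t\in\cT$ and $x\in\ov B$ with $|x|\ge R/2$, the point $F^t(x)$ lies
in the domain of $\cV$ and $y-F^t(x)\in\cO$ for all $y\in\ov B_1$. Then
$H_t=(I-L_t^{-1}L_t)\big((1-\chi)\cV\circ F^t\big)$ is defined and holomorphic in $t\in\cT$,
where $L_t^{-1}$ maps into $H^1_0(B)$.

Fix $y\in B_1$. Since $J_t/s_j$ does not depend on $x_j$, the operators $\wid\pa_j$ can be
integrated by parts against $J_t\,dx$. The chain rule and the second identity in \eqref{Phi}
give
\begin{equation}\label{green}
 \int_B\Phi(y-F^t(x))\,(L_tZ)(x)\,J_t\,dx=0
\end{equation}
whenever $Z\in H^1(B)$ has compact support in $B$ and $y-F^t(x)\in\cO$ on that support. Define
\[
 I(t,\chi)=\int_B\Phi(y-F^t(x))\,L_t(\chi H_t)(x)\,J_t\,dx .
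\]
Here $L_t(\chi H_t)=[L_t,\chi]H_t\in L^2$ is supported in $S$, so $I(t,\chi)$ is holomorphic
in $t$. By \eqref{green}, its value is unchanged if $\chi$ is replaced by any other function in
$C^2_c(B)$ that equals $1$ near $\{|x|\le R/2\}$.

For small real $t$, \eqref{real} and uniqueness give $H_t=H_0\circ X_t$. A change of variables
then gives $I(t,\chi)=I(0,\chi\circ X_t^{-1})=I(0,\chi)$. Hence $I(t^*,\chi)=I(0,\chi)$.

At $t=t^*$, \eqref{inO} and \eqref{green} allow us to replace $\chi$ by a function
$\chi_1\in C_c^\infty(B_1)$ that equals $1$ near $y$. There is no stretching in $B_1$, so (S1)
gives $I(t^*,\chi)=(\Phi*L(\chi_1H_{t^*}))(y)=H_{t^*}(y)$. We have proved
\[
 H_{t^*}(y)=J_0\int_S\Phi(y-\sigma x)\,[L_0,\chi]H_0(x)\,dx,\qquad y\in B_1 .
\]
By Lemma \ref{decay}, the kernel and its $y$-gradient have $L^2(S)$ norm at most
$CR^{1/2}e^{-\La\al_0d/2}$. The Cauchy--Schwarz inequality and \eqref{comm} finish the proof.
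\end{proof}

\begin{remark}
Although we do not need it, the energy identity also shows that \eqref{pml} is well posed for
layers of any thickness outside a discrete set of frequencies, as in \cite[Theorem 4.4]{YWZ}.
For $t=t^*$, Lemma \ref{energy}(i) uses neither \eqref{large} nor that $\om$ is real. For
$\om=\ii N$, the coupling terms in
$\langle\bs f,\bs v\rangle+\gamma(N\eta)^{-1}\langle f_0,\ov p\rangle$ have a purely imaginary
sum. By \eqref{rem}, the real part of this expression is at least
$c(\|\na\bs u\|^2+N^2\|\bs u\|^2+N^{-1}\|\na p\|^2+\|p\|^2)$ for large $N$. The analytic
Fredholm theorem now applies.
\end{remark}

\section{Convergence analysis of the PML method}

Let $\wid L^{-1}$ denote the Dirichlet inverse on the whole box $B$, which exists by
Lemma \ref{inv}. For $h\in H^{-1}(\R^3)$ supported in $\ov B_1$, the PML error without the
obstacle is
\[
 Eh=(\wid L^{-1}h-\Phi*h)|_{B_1}.
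\]

\begin{lemma}\label{free}
$\|Eh\|_{H^1(B_1)}\le Ce^{-\La\al_0d}\|h\|_{H^{-1}(\R^3)}$.
\end{lemma}

\begin{proof}
By dilation and mollification we may assume $h\in C_c^\infty(B_1)$, and we normalize
$\|h\|_{H^{-1}(\R^3)}=1$. The function $\cV(w)=\int\Phi(w-y)h(y)\,dy$ is holomorphic and
solves $L\cV=0$ near $\cK$ and, by \eqref{inO}, near $F(\ov B\setminus\supp h)$. Let $\wid V$
equal $\Phi*h$ in $B_1$ and $\cV\circ F$ outside $\supp h$. The two definitions agree on their
overlap, and $\wid L\wid V=h$ by the chain rule. In the notation of Lemma \ref{transfer},
$\wid V-\wid L^{-1}h=H_{t^*}$, so $Eh=-H_{t^*}$ in $B_1$.

Put $V_0(x)=\cV(\sigma x)$ for $|x|\ge R/2$. Since $|\int\phi h|\le C\|\phi\|_{H^1(B_1)}$,
Lemma \ref{decay} gives $\|V_0\|_{H^1(S)}\le CR^{1/2}e^{-\La\al_0d/2}$. As $L_0V_0=0$,
\[
 H_0=(1-\chi)V_0+L_0^{-1}[L_0,\chi]V_0 .
\]
By Lemma \ref{energy}(ii), \eqref{comm} and $\tau R\ge3/4$,
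\[
 \|H_0\|_{H^1(S)}\le C\Big(1+\frac1{\tau R}\Big)\|V_0\|_{H^1(S)}\le CR^{1/2}e^{-\La\al_0d/2}.
\]
Lemma \ref{transfer} now gives the claim.
\end{proof}

It remains to put the obstacle back.

\begin{theorem}[Convergence theorem]\label{main}
There are constants $C$ and $C_0$, depending only on $\om$, the material constants, $\Om$ and
$B_1$, with the following property. If \eqref{hyp} holds and $\al_0d\ge C_0$, then for every
$\mathbf Q\in L^2(\R^3\setminus\ov\Om)$ with support in a compact subset of $B_1$, problem
\eqref{pml} has a unique solution $\wid U$. Moreover, the solution $U$ of \eqref{scat} satisfies
\begin{equation}\label{err}
 \|\wid U-U\|_{H^1(\Om_1)}\le Ce^{-\La\al_0d}\|\wid U\|_{H^{1/2}(\pa B_1)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\wid U$ be any solution of \eqref{pml}, and let $W\in H^1_0(B)$ be its extension by zero
into $\Om$. Then $h=\wid LW$ equals $(\mathbf Q,0)$ outside $\ov\Om$, so it has compact support
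in $B_1$. Put $V=\Phi*h$ and $H=Eh$. Then $W=V+H$ in $B_1$. Outside $\ov\Om$, the function
$V-U$ is a radiating solution of the homogeneous system, with trace $-H$ on $\pa\Om$. By (S2),
\begin{equation}\label{step1}
 \|\wid U-U\|_{H^1(\Om_1)}=\|H+(V-U)\|_{H^1(\Om_1)}\le C\|H\|_{H^1(B_1)}.
\end{equation}

By the trace theorem there is $Z\in H^1_0(B_1)$ with
$\|V-Z\|_{H^1(B_1)}\le C\|V\|_{H^{1/2}(\pa B_1)}$. Extend $Z$ by zero. By (S2) for $B_1$, the
same bound holds for $V-Z$ on a fixed ball containing $\ov B_1$. Thus $h-LZ=L(V-Z)$ is supported
in $\ov B_1$ and has $H^{-1}$ norm at most $C\|V\|_{H^{1/2}(\pa B_1)}$. Since $\wid LZ=LZ$,
we have $E(LZ)=Z-Z=0$, and so $H=E(h-LZ)$. Lemma \ref{free} gives
\[
 \|H\|_{H^1(B_1)}\le Ce^{-\La\al_0d}\|V\|_{H^{1/2}(\pa B_1)}
 \le Ce^{-\La\al_0d}\big(\|\wid U\|_{H^{1/2}(\pa B_1)}+\|H\|_{H^1(B_1)}\big).
\]
For $C_0$ large, the last term can be absorbed, and \eqref{err} follows from \eqref{step1}.

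If $\mathbf Q=0$, then $U=0$. For $C_0$ large, \eqref{err} and the trace theorem force
$\wid U=0$ in $\Om_1$. Then $h=0$, so $W=\wid L^{-1}h=0$. This proves uniqueness, and existence
follows from Lemma \ref{energy}(i) with $D=B\setminus\ov\Om$.
\end{proof}

\begin{remark}
The ratio in \eqref{old} is
$r_0=\frac34d\big(\sum_j(2l_j+d_j)^2\big)^{-1/2}\le\sqrt3/4$. Hence \eqref{err} implies
\eqref{old}, with $P=1$. It also implies the bound printed in \cite{YWZ}, with
$e^{-r_0\al_0d}$, whenever $\La\ge r_0$. One more absorption shows that $\wid U$ may be replaced
by $U$ on the right of \eqref{err}.
\end{remark}

The proof of the theorem is complete. The following example is not part of it; it shows that
the wave number cannot be dropped from the exponent.

\begin{proposition}\label{sharp}
Fix $\zeta$ and $\al_0$, assume \eqref{hyp}, and let $d_1=d$, $d_2=d_3=5d$. There are a smooth
source $\mathbf Q$ and a constant $c>0$, both independent of $d$, such that for all large $d$
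\[
 \|\wid U-U\|_{H^1(\Om_1)}\ge c\,d^{-2}e^{-2\la_3\al_0d}.
\]
\end{proposition}

Here $\|\wid U\|_{H^{1/2}(\pa B_1)}$ stays bounded and $r_0\to3/(4\sqrt{51})>1/10$. The five
constraints in \cite{YWZ} do not involve $\om$. So \eqref{old} without $\La$ fails as soon as
$\la_3\le1/20$.

\begin{proof}
Implied constants may depend on $\zeta$ and $\al_0$, but not on $d$. The shear wave
$V=(\curl(\psi_3\bs e_1),0)$ solves $LV=0$ in $\cO$ and is even in $w_1$. Let $\phi$ be smooth,
equal to $0$ near $\ov\Om\cup\{0\}$ and to $1$ outside a compact subset of $B_1$. Put
$U=(\curl(\phi\psi_3\bs e_1),0)$. Then $h_0=LU$ has the form $(\mathbf Q,0)$ and belongs to
$C_c^\infty(\Om_1)$. The function $U$ solves \eqref{scat}, and $U=\Phi*h_0$.

Let $a=\sigma_1R_1$, so that $\Ip a=\beta_1$, and consider the mirror images
\[
 Y(w)=V(w-2a\bs e_1)+V(w+2a\bs e_1).
\]
For $t\in[0,t^*]$ and $x\in\ov B$, the points $w=F^t(x)\pm2a\bs e_1$ satisfy $\Rp w\ne0$ and
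$|\Ip w_j|\le\tau|\Rp w_j|$, so they lie in $\cO$. Apply Lemma \ref{transfer} to $\cV=V-Y$. As
in the proof of Lemma \ref{free}, and because $\wid L(Y\circ F)=0$, we have $H_{t^*}=-Eh_0-Y$
in $B_1$.

On the faces $x_1=\pm R_1$, evenness gives $\cV(\sigma x)=-V(\sigma(x\pm2R_1\bs e_1))$. On the
other faces we use $R_2,R_3\ge3R_1$, which holds for large $d$. In either case, $\cV(\sigma x)$
consists of terms $\pm V(\sigma x')$ with $|x'|\ge3R_1$. By \eqref{psi} and $\tau R_1\ge\beta_1$,
the boundary values of $H_0$ have Lipschitz norm $O(e^{-9\la_3\beta_1/4})$. A Lipschitz extension
to $B$, Lemma \ref{energy}(ii) and Lemma \ref{transfer} give
\[
 \|Eh_0+Y\|_{H^1(B_1)}=O\big(d^{3/2}e^{-9\la_3\beta_1/4}\big).
\]
For $y\in B_1$ we have $r(y\pm2a\bs e_1)=2a\pm y_1+O(1/d)$, so the second component of $Y(y)$ is
\[
 \ii\la_3(2a)^{-2}e^{2\ii\la_3a}\,y_3\big(2\cos\la_3y_1+O(1/d)\big).
\]
Since $\frac34\al_0d\le\beta_1\le\al_0d$, it follows that
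$\|Eh_0\|_{H^1(B_1)}\ge c\,d^{-2}e^{-2\la_3\al_0d}$ for large $d$.

Finally, let $W$ be the extension of $\wid U$ by zero. The distribution $h_1=\wid LW-h_0$ is
supported on $\pa\Om$ and equals $L(W-U)$ in $B_1$. Hence
$\|h_1\|_{H^{-1}}\le C\|\wid U-U\|_{H^1(\Om_1)}$. In $B_1$ we have $Eh_0=(W-U)-Eh_1-\Phi*h_1$.
By Lemma \ref{free} and (S1), $\|Eh_0\|_{H^1(B_1)}\le C\|\wid U-U\|_{H^1(\Om_1)}$.
\end{proof}

\section{Conclusion}

Deforming the uniaxial PML to a linear stretching reduces its stability to one energy identity.
For thermoelastic scattering with a Dirichlet outer boundary, this gives unique solvability and
an error of order $e^{-\La\al_0d}$ once $\al_0d$ is large. The constants are uniform in the
profile, in $\zeta$, in $\al_0$ and in the shape of the outer box. We have not tracked their
dependence on the frequency.

\end{document}
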